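\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The matrix weighted T1 theorem for well-localized operators]{A Short Proof of the Matrix Weighted T1 Theorem for Well-Localized Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bickel and Wick characterized the boundedness of band operators between two matrix $A_2$ weighted $L^2$ spaces by testing conditions. We give a short, self-contained proof of their theorem that works for all matrix weights. The main step is a new proof of the matrix Carleson Embedding Theorem by induction on the dimension: after Gram--Schmidt orthogonalization, each new coordinate poses a scalar problem. No Bellman function, stopping time, or reverse H\"older inequality is needed.
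\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and write $L^2=L^2(\R,\C^d)$. A \emph{matrix weight} is a locally integrable function $W$ on $\R$ whose values are, almost everywhere, positive definite $d\times d$ matrices. The inner product and norm of $L^2(W)$ are
\[
\langle f,g\rangle_W\equiv\int_\R\langle W(x)f(x),g(x)\rangle_{\C^d}\,dx,\qquad \|f\|_W\equiv\langle f,f\rangle_W^{1/2}.
\]
Given two such weights and an operator that is almost diagonal in the Haar basis, one would like to decide whether the operator is bounded between the weighted spaces by testing it on indicators of intervals.

For $d=1$, Nazarov--Treil--Volberg \cite{ntv} showed that this is possible. Bickel--Wick \cite{bw} extended their theorem to pairs of matrix $A_2$ weights. The central difficulty is a matrix Carleson Embedding Theorem, which they derived from an embedding theorem of Treil--Volberg \cite{tv} and a stopping tree of Isralowitz--Kwon--Pott \cite{ikp}.

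Culiuc--Treil \cite{ct} later proved the embedding theorem for arbitrary matrix weights. They use a family of Bellman functions with a parameter $s$. This gives an estimate for each $s>0$, and the desired estimate at $s=0$ is then recovered from the cofactor formula and an extremal inequality for polynomials, since sharpened in \cite{kmr}. Using this embedding theorem, Bickel--Culiuc--Treil--Wick \cite{bctw} obtained a T1 theorem for matrix measures on general atomic filtrations, with no $A_2$ hypothesis. Together, \cite{ct} and \cite{bctw} give the simplest previous proof known to us.

The purpose of this paper is to show that the matrix embedding theorem follows in a few lines from the scalar one, and that the T1 theorem then follows from a single telescoping sum.

\subsection{The Main Results}

Let $\D$ be the standard dyadic grid, $\D_n$ the set of its intervals of length $2^{-n}$, and $I^{(r)}$ the $r^{th}$ ancestor of $I\in\D$. Let $h_I$ be the usual Haar function of $I$. Joining each interval to its two children makes $\D$ a graph, whose distance we denote by $d_{\mathrm{tree}}$. Intervals with no common ancestor are at infinite distance.

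\begin{definition}
Let $r\ge0$ be an integer. A \emph{band operator with radius $r$} is a bounded operator $T$ on $L^2$ such that $\langle Th_Ie,h_Jv\rangle_{L^2}=0$ for all $e,v\in\C^d$ whenever $d_{\mathrm{tree}}(I,J)>r$.
\end{definition}

Below, $M_U$ denotes multiplication by $U$. Note that $\|\one_Ie\|_W^2=\langle W(I)e,e\rangle_{\C^d}$, where $W(I)\equiv\int_IW$.

\begin{theorem}\label{thm:band}
Let $W,V$ be matrix weights and $T$ a band operator with radius $r$. The operator $M_{V^{1/2}}TM_{W^{1/2}}$ has a bounded extension to $L^2$ if and only if there are constants $A_1,A_2$ such that
\begin{equation}\label{eq:global}
\|TW\one_Ie\|_V\le A_1\|\one_Ie\|_W,\qquad \|T^*V\one_Ie\|_W\le A_2\|\one_Ie\|_V
\end{equation}
for all $I\in\D$ and $e\in\C^d$. Its norm is then at most
\[
3^d(A_1+A_2)+2^{r+3}\sqrt{r+1}\,\min(A_1,A_2).
\]
\end{theorem}

The testing conditions can also be localized.

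\begin{theorem}\label{thm:band2}
Let $W,V,T$ be as in Theorem \ref{thm:band}. The operator $M_{V^{1/2}}TM_{W^{1/2}}$ has a bounded extension to $L^2$ if and only if there are constants $A_1,A_2,A_3$ such that, for all $e,v\in\C^d$:
\begin{itemize}
\item[$(i)$] for every $I\in\D$,
\[
\|\one_ITW\one_Ie\|_V\le A_1\|\one_Ie\|_W,\qquad \|\one_IT^*V\one_Ie\|_W\le A_2\|\one_Ie\|_V;
\]
\item[$(ii)$] for all $I,J\in\D$ with $2^{-r}|I|\le|J|\le2^r|I|$,
\[
|\langle TW\one_Ie,\one_Jv\rangle_V|\le A_3\|\one_Ie\|_W\|\one_Jv\|_V.
\]
\end{itemize}
Its norm is then at most
\begin{equation}\label{eq:C}
C_*\equiv3^d(A_1+A_2)+2^{r+3}\sqrt{r+1}\,A_3.
\end{equation}
For this bound it is enough to assume $(ii)$ when $|I|=|J|$.
\end{theorem}

\begin{remark}
Theorems 1.2 and 1.3 of \cite{bw} assume $W,V\in A_2$ and give the bound
\[
2^{2r}C(d)\big(A_1B(W)+A_2B(V)+A_3\big),
\]
without $A_3$ in the first theorem. There $B(W)=[W]_{R_2}^{1/2}[W]_{A_2}^{1/2}$ is built from a reverse H\"older constant and the $A_2$ characteristic, both of which are at least $1$. Since $\sqrt{r+1}\le2^r$, the theorems above contain those results, with $B(W)$ and $B(V)$ replaced by $1$. As noted above, the removal of the $A_2$ hypothesis is due to \cite{ct,bctw}; our contribution is the proof.
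\end{remark}

\begin{remark}\label{rem:meaning}
The norm of $M_{V^{1/2}}TM_{W^{1/2}}$ is the least $N=N(W,V)\in[0,\infty]$ such that
\begin{equation}\label{eq:N}
|\langle TW^{1/2}\varphi,V^{1/2}\psi\rangle_{L^2}|\le N\|\varphi\|_{L^2}\|\psi\|_{L^2}
\quad\text{whenever } \varphi,\ \psi,\ W^{1/2}\varphi,\ V^{1/2}\psi\in L^2.
\end{equation}
All bounded, compactly supported $\varphi,\psi$ are admissible here. If $W$ or $V$ is not locally square integrable, the functions in the testing conditions need not lie in the domain of $T$ or $T^*$. We then use the convention of \cite[Remark 1.5]{bw}: fix locally square integrable matrix weights $W_n\nearrow W$ and $V_n\nearrow V$, and require the testing conditions for each pair $(W_n,V_n)$, with constants independent of $n$.
\end{remark}

\subsection{Summary and Outline of the Paper}

Section \ref{sec:exp} records the basic properties of weighted expectations. Section \ref{sec:cet} contains the new idea. On each interval $I$, orthogonalize the constant functions $\one_Ie_1,\dots,\one_Ie_d$ in $L^2(W)$, and let $\phi_I$ be the $k^{th}$ function obtained. As $I$ varies, the inner products of the $\phi_I$ follow the same pattern as those of indicators in a scalar weighted space, so the scalar embedding theorem applies to them. The Carleson condition it requires comes from the embedding theorem for the first $k-1$ coordinates. We have not seen this induction elsewhere.

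In Section \ref{sec:wl} we reduce the main results to a theorem on well-localized operators, which is proved in Section \ref{sec:proof}. That reduction, the paraproduct in Section \ref{sec:proof}, and the way its Carleson condition is verified all come from \cite{ntv}, as in \cite{bw,bctw}. We shorten this part with the standard device of telescoping the bilinear form along expectations. As a result, we need no weighted Haar basis, no computation of the matrix of the paraproduct, and no separate treatment of mixed terms at the top scale.

\section{Weighted Expectations}\label{sec:exp}

Let $\St$ be the linear span of the functions $\one_Ie$ with $I\in\D$ and $e\in\C^d$. It is dense in $L^2(W)$ for every matrix weight $W$. Indeed, if $f\perp\St$, then the locally integrable function $Wf$ has integral zero over every dyadic interval, so $f=0$ almost everywhere.

Multiplication by $\one_I$ is an orthogonal projection in $L^2(W)$. Let $E_I^W$ be the orthogonal projection onto $\{\one_Ie:e\in\C^d\}$, so that $E_I^Wf=\one_IW(I)^{-1}\int_IWf$. Set
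\[
E_n^W\equiv\sum_{I\in\D_n}E_I^W,\qquad \Delta_n^W\equiv E_{n+1}^W-E_n^W.
\]
Then $E_n^W$ is the orthogonal projection onto the functions that are constant on each interval of $\D_n$. These subspaces increase with $n$, so the $\Delta_n^W$ are mutually orthogonal projections. Both $E_n^W$ and $\Delta_n^W$ preserve $\St$, and both commute with $\one_K$ when $K\in\D$ and $|K|\ge2^{-n}$.

A \emph{$W$-Haar function on $J$} is a function $h$ that is supported on $J$, is constant on each child of $J$, and satisfies $\int_JWh=0$. For $J\in\D_n$, these functions form the range of $\one_J\Delta_n^W$.

\section{Matrix Carleson Embedding Theorem}\label{sec:cet}

We first state the scalar Carleson Embedding Theorem in a form that involves only inner products; the classical statement is the case $\phi_I=\one_I$ in a scalar weighted space. The proof is the usual duality argument, a close relative of the Senichkin--Vinogradov test used in \cite{tv,bw}.

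\begin{lemma}\label{lem:scalar}
Let $\{\phi_I\}_{I\in\D}$ be nonzero vectors in a Hilbert space, and put $w(I)\equiv\|\phi_I\|^2$ and $w(\emptyset)\equiv0$. Assume that
\begin{equation}\label{eq:gram}
\langle\phi_I,\phi_J\rangle=w(I\cap J)\qquad\forall\, I,J\in\D.
\end{equation}
If $\mu_I\ge0$ and $\sum_{I\subseteq K}\mu_I\le w(K)$ for all $K\in\D$, then every vector $f$ satisfies
\[
\sum_{I\in\D}\mu_I|t_I|^2\le4\|f\|^2,\qquad\text{where } t_I\equiv\frac{\langle f,\phi_I\rangle}{w(I)}.
\]
\end{lemma}

\begin{proof}
We may assume that only finitely many $\mu_I$ are nonzero. Set
\[
X\equiv\sum_I\mu_I|t_I|^2,\quad b_I\equiv\frac{\mu_I|t_I|}{w(I)},\quad G_I\equiv\sum_{J\supseteq I}b_J,\quad Z\equiv\sum_{J,K}b_Jb_K\,w(J\cap K).
\]
The vector $F\equiv\sum_I\mu_It_Iw(I)^{-1}\phi_I$ satisfies $\langle f,F\rangle=X$ and, by \eqref{eq:gram}, $\|F\|^2\le Z$. Thus $X^2\le Z\|f\|^2$, and it suffices to show that $Z\le4X$. The hypothesis on $\mu_I$ gives
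\[
\sum_I\mu_IG_I^2=\sum_{J,K}b_Jb_K\sum_{I\subseteq J\cap K}\mu_I\le Z.
\]
Since intersecting dyadic intervals are nested, Cauchy--Schwarz now yields
\[
Z\le2\sum_I\sum_{J\supseteq I}b_Ib_J\,w(I)=2\sum_I\mu_I|t_I|G_I\le2\sqrt{XZ}.\qedhere
\]
\end{proof}

Up to the value of the constant, the next statement is the theorem of Culiuc--Treil \cite{ct} for weights on $\R$.

\begin{theorem}\label{thm:cet}
Let $W$ be a matrix weight. For each $I\in\D$, let $a_I$ be a linear map from $\{\one_Ie:e\in\C^d\}$ into a Hilbert space. If
\begin{equation}\label{eq:carleson}
\sum_{I\subseteq K}\|a_I(\one_Ie)\|^2\le A^2\|\one_Ke\|_W^2\qquad\forall\,K\in\D,\ e\in\C^d,
\end{equation}
then
\[
\Big(\sum_{I\in\D}\|a_IE_I^Wf\|^2\Big)^{1/2}\le(3^d-1)A\|f\|_W\qquad\forall\,f\in L^2(W).
\]
\end{theorem}

\begin{proof}
We may take $A=1$. Let $e_1,\dots,e_d$ be a basis of $\C^d$. For $0\le k\le d$, let $P_I^k$ be the orthogonal projection in $L^2(W)$ onto $\operatorname{span}\{\one_Ie_1,\dots,\one_Ie_k\}$. Thus $P_I^0=0$, $P_I^d=E_I^W$, and $P_I^kf=P_I^k(\one_If)$. We prove by induction on $k$ that
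\begin{equation}\label{eq:ind}
\Big(\sum_{I\in\D}\|a_IP_I^kf\|^2\Big)^{1/2}\le(3^k-1)\|f\|_W\qquad\forall\,f\in L^2(W).
\end{equation}
This is trivial for $k=0$. Let $k\ge1$ and assume it for $k-1$. Define
\[
\phi_I\equiv\one_Ie_k-P_I^{k-1}(\one_Ie_k).
\]
This function is nonzero, is constant on $I$, and is orthogonal to the range of $P_I^{k-1}$. Moreover,
\begin{equation}\label{eq:gs}
P_I^kf=P_I^{k-1}f+t_I\phi_I,\qquad t_I\equiv\frac{\langle f,\phi_I\rangle_W}{\|\phi_I\|_W^2}.
\end{equation}

Let $I\subseteq K$. The values of $\phi_I$ and $\phi_K$ on $I$ both lie in $e_k+\operatorname{span}\{e_1,\dots,e_{k-1}\}$, so $\one_I\phi_K-\phi_I$ is in the range of $P_I^{k-1}$. Hence we have the orthogonal decomposition
\begin{equation}\label{eq:key}
\one_I\phi_K=\phi_I+P_I^{k-1}\phi_K.
\end{equation}
This identity supplies both hypotheses of Lemma \ref{lem:scalar}. First, pairing it with $\phi_I$ gives $\langle\phi_K,\phi_I\rangle_W=\|\phi_I\|_W^2$. Since the $\phi_I$ of disjoint intervals have disjoint supports, \eqref{eq:gram} holds. Second, applying $a_I$ to \eqref{eq:key} gives
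\[
\Big(\sum_{I\subseteq K}\|a_I\phi_I\|^2\Big)^{1/2}
\le\Big(\sum_{I\subseteq K}\|a_I(\one_I\phi_K)\|^2\Big)^{1/2}
+\Big(\sum_{I\subseteq K}\|a_IP_I^{k-1}\phi_K\|^2\Big)^{1/2}
\le3^{k-1}\|\phi_K\|_W.
\]
Here the first term on the right is at most $\|\phi_K\|_W$ by \eqref{eq:carleson}, because $\phi_K$ is constant on $K$. The second is at most $(3^{k-1}-1)\|\phi_K\|_W$ by the induction hypothesis applied to $\phi_K$.

Lemma \ref{lem:scalar} with $\mu_I=9^{1-k}\|a_I\phi_I\|^2$ therefore gives
\[
\Big(\sum_{I\in\D}\|a_I(t_I\phi_I)\|^2\Big)^{1/2}\le2\cdot3^{k-1}\|f\|_W.
\]
By \eqref{eq:gs} and the induction hypothesis, \eqref{eq:ind} holds with constant $(3^{k-1}-1)+2\cdot3^{k-1}=3^k-1$.
\end{proof}

\section{Well-Localized Operators}\label{sec:wl}

An operator $T_W$ \emph{acting formally} from $L^2(W)$ to $L^2(V)$ is a sesquilinear form on $\St\times\St$, written $\langle T_Wf,g\rangle_V$. Its formal adjoint is given by $\langle T_V^*g,f\rangle_W\equiv\overline{\langle T_Wf,g\rangle_V}$. An inequality $\|\one_IT_Wf\|_V\le C$ means that $|\langle T_Wf,g\rangle_V|\le C\|g\|_V$ for all $g\in\St$ supported on $I$. In that case, $\one_IT_Wf$ denotes the element of $L^2(V)$ supported on $I$ that represents this functional.

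\begin{definition}\label{def:wl}
We call $T_W$ \emph{well-localized with radius $r$} if, for all $e\in\C^d$ and all $I,J\in\D$ with $|J|=2|I|$ and $I\cap J^{(r)}=\emptyset$,
\[
\langle T_W\one_Ie,h\rangle_V=0\quad\text{and}\quad\langle T_V^*\one_Ie,h'\rangle_W=0
\]
for every $V$-Haar function $h$ on $J$ and every $W$-Haar function $h'$ on $J$.
\end{definition}

When $|J|=2|I|$, the condition $I\cap J^{(r)}=\emptyset$ is equivalent to $J\not\subset I^{(r+1)}$. So every operator that is well-localized in the sense of \cite[Definition 4.1]{bw} satisfies Definition \ref{def:wl}. In the scalar case, Benge \cite{benge} observed that well-localization amounts to a support condition of this kind.

\begin{theorem}\label{thm:wl}
Let $W,V$ be matrix weights, and let $T_W$ be well-localized with radius $r$. Then $T_W$ has a bounded extension from $L^2(W)$ to $L^2(V)$ if and only if there are constants $A_1,A_2,A_3$ such that
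\begin{gather}
\|\one_IT_W\one_Ie\|_V\le A_1\|\one_Ie\|_W,\qquad\|\one_IT_V^*\one_Ie\|_W\le A_2\|\one_Ie\|_V,\label{eq:test}\\
|\langle T_W\one_Ie,\one_Jv\rangle_V|\le A_3\|\one_Ie\|_W\|\one_Jv\|_V\label{eq:weak}
\end{gather}
for all $e,v\in\C^d$ and all $I,J\in\D$ with $|I|=|J|$. Its norm is then at most the constant $C_*$ in \eqref{eq:C}.
\end{theorem}

If the inequalities \eqref{eq:test} hold without the outer factors $\one_I$, then \eqref{eq:weak} holds with $A_3=\min(A_1,A_2)$. So Theorem \ref{thm:wl} contains both Theorem 4.2 and Theorem 4.3 of \cite{bw}. Before proving it, we deduce the main results.

\begin{lemma}\label{lem:band}
Let $W,V$ be locally square integrable matrix weights and $T$ a band operator with radius $r$. Then $\langle T_Wf,g\rangle_V\equiv\langle TWf,Vg\rangle_{L^2}$ defines a well-localized operator with radius $r$.
\end{lemma}

\begin{proof}
Let $h$ be a $V$-Haar function on $J$. Then $Vh\in L^2$ is supported on $J$ and has integral zero, so it lies in the closed span of the functions $h_Lv$ with $L\subseteq J$. Every interval within tree distance $r$ of such an $L$ is contained in $J^{(r)}$. Hence $T^*Vh$ vanishes outside $J^{(r)}$, and $\langle W\one_Ie,T^*Vh\rangle_{L^2}=0$ when $I\cap J^{(r)}=\emptyset$. The dual condition is proved in the same way.
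\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:band} and \ref{thm:band2}]
Suppose first that $W$ and $V$ are locally square integrable. If $N=N(W,V)$ is finite, take $\varphi=W^{1/2}\one_Ie$ in \eqref{eq:N} and let $\psi$ vary. This gives the first inequality of \eqref{eq:global} with $A_1=N$, and the second is symmetric. In turn, \eqref{eq:global} implies $(i)$ and, by Cauchy--Schwarz, $(ii)$ with $A_3=\min(A_1,A_2)$.

Now assume $(i)$, and assume $(ii)$ for $|I|=|J|$. Lemma \ref{lem:band} and Theorem \ref{thm:wl} give
\[
|\langle TWf,Vg\rangle_{L^2}|\le C_*\|f\|_W\|g\|_V\qquad\forall\,f,g\in\St.
\]
Both sides are continuous on $L^2(W+W^2)\times L^2(V+V^2)$, where $\St\times\St$ is dense, so the inequality holds on that whole space. Taking $f=W^{-1/2}\varphi$ and $g=V^{-1/2}\psi$ gives \eqref{eq:N} with constant $C_*$.

For general weights, by Remark \ref{rem:meaning} it is enough to check that $N(W,V)=\sup_nN(W_n,V_n)$. If $W^{1/2}\varphi\in L^2$, then $W_n^{1/2}\varphi\to W^{1/2}\varphi$ in $L^2$ by dominated convergence, and likewise for $V$. This gives ``$\le$''. For ``$\ge$'', write $W_n^{1/2}\varphi=W^{1/2}(W^{-1/2}W_n^{1/2}\varphi)$ and note that $W^{-1/2}W_n^{1/2}$ is pointwise a contraction, and likewise for $V$.
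\end{proof}

\section{Proof of Theorem \ref{thm:wl}}\label{sec:proof}

The conditions are clearly necessary, so assume \eqref{eq:test} and \eqref{eq:weak}. If $u$ and $h$ are constant on the intervals of some $\D_n$ and each is supported on at most $p$ of them, then \eqref{eq:weak} and Cauchy--Schwarz give
\begin{equation}\label{eq:finite}
|\langle T_Wu,h\rangle_V|\le A_3\sum_{I\in\D_n}\|\one_Iu\|_W\sum_{J\in\D_n}\|\one_Jh\|_V\le pA_3\|u\|_W\|h\|_V.
\end{equation}

\subsection{The Triangular Estimate}

\begin{lemma}\label{lem:half}
For $f,g\in\St$ and $\varepsilon\in\{0,1\}$,
\[
\sum_{n\in\mathbb Z}\big|\langle T_WE_{n+\varepsilon}^Wf,\Delta_n^Vg\rangle_V\big|\le\big(3^dA_1+2^{r+1}\sqrt{r+1}\,A_3\big)\|f\|_W\|g\|_V.
\]
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$ and $K\in\D_{n-r}$, set
\[
D_K\equiv\one_K\Delta_n^V,\qquad f_K\equiv\one_K\big(E_{n+\varepsilon}^W-E_{n-r}^W\big)f.
\]
The $D_K$, $K\in\D$, are mutually orthogonal projections in $L^2(V)$, so $\sum_K\|D_Kg\|_V^2\le\|g\|_V^2$. Each $h$ in the range of $D_K$ is a sum of $V$-Haar functions on intervals $J\in\D_n$ with $J^{(r)}=K$. By Definition \ref{def:wl}, such an $h$ satisfies
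\begin{equation}\label{eq:local}
\langle T_Wu,h\rangle_V=\langle T_W\one_Ku,h\rangle_V
\end{equation}
for every $u\in\St$ that is constant on the intervals of $\D_{n+1}$. Now $\Delta_n^Vg$ is the finite sum of the $D_Kg$ over $K\in\D_{n-r}$, and $\one_KE_{n+\varepsilon}^Wf=E_K^Wf+f_K$. So the sum in the lemma is at most
\begin{equation}\label{eq:split}
\sum_{K\in\D}\big|\langle T_WE_K^Wf,D_Kg\rangle_V\big|+\sum_{K\in\D}\big|\langle T_Wf_K,D_Kg\rangle_V\big|.
\end{equation}

The first sum is the paraproduct. Define $a_K(\one_Ke)\equiv D_K(\one_KT_W\one_Ke)$. If $K\subseteq L$, then \eqref{eq:local} with $u=\one_Le$ shows that $a_K(\one_Ke)=D_K(\one_LT_W\one_Le)$. By Bessel's inequality and \eqref{eq:test},
\[
\sum_{K\subseteq L}\|a_K(\one_Ke)\|_V^2\le\|\one_LT_W\one_Le\|_V^2\le A_1^2\|\one_Le\|_W^2.
\]
Thus Theorem \ref{thm:cet} applies, and the first sum in \eqref{eq:split} is at most
\[
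\sum_K\|a_KE_K^Wf\|_V\|D_Kg\|_V\le3^dA_1\|f\|_W\|g\|_V.
\]

In the second sum, $f_K$ and $D_Kg$ are supported on $K$ and are constant on each of the $2^{r+1}$ intervals of $\D_{n+1}$ inside $K$. Also,
\[
\sum_{K\in\D}\|f_K\|_W^2=\sum_{n\in\mathbb Z}\ \sum_{n-r\le j<n+\varepsilon}\|\Delta_j^Wf\|_W^2\le(r+1)\|f\|_W^2.
\]
By \eqref{eq:finite} and Cauchy--Schwarz, the second sum is at most $2^{r+1}\sqrt{r+1}\,A_3\|f\|_W\|g\|_V$.
\end{proof}

\subsection{Conclusion of the Proof}

Let $f,g\in\St$. Choose integers $m<M$ so that $f$ and $g$ are supported on two intervals of $\D_m$ and are constant on the intervals of $\D_M$. Telescoping $\langle T_WE_n^Wf,E_n^Vg\rangle_V$ from $n=m$ to $n=M$ gives
\[
\langle T_Wf,g\rangle_V=\langle T_WE_m^Wf,E_m^Vg\rangle_V
+\sum_{n=m}^{M-1}\langle T_WE_{n+1}^Wf,\Delta_n^Vg\rangle_V
+\sum_{n=m}^{M-1}\overline{\langle T_V^*E_n^Vg,\Delta_n^Wf\rangle_W}.
\]
The first term is bounded by \eqref{eq:finite} with $p=2$, and the first sum by Lemma \ref{lem:half} with $\varepsilon=1$. The hypotheses are symmetric in $T_W$ and $T_V^*$, so the second sum is bounded by Lemma \ref{lem:half} for $T_V^*$, with $\varepsilon=0$ and $A_2$ in place of $A_1$. Altogether,
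\[
|\langle T_Wf,g\rangle_V|\le\Big(3^d(A_1+A_2)+\big(2+2^{r+2}\sqrt{r+1}\big)A_3\Big)\|f\|_W\|g\|_V\le C_*\|f\|_W\|g\|_V.
\]
Since $\St$ is dense in $L^2(W)$ and in $L^2(V)$, the theorem follows. \qed

\begin{remark}
The induction has a cost in the dimension: Theorem \ref{thm:cet} has constant $3^d-1$, whereas the method of \cite{ct} gives a constant linear in $d$. Also, \cite{bctw} obtains polynomial dependence on $r$ by testing on a larger class of functions. We do not recover these refinements. Neither is part of the theorems of \cite{bw}, whose dimensional constant is unspecified and whose dependence on the radius is $2^{2r}$.
\end{remark}

\end{document}
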